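\documentclass[reqno,11pt]{amsart}
\usepackage[top=3cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Wavefronts for a nonlocal bistable equation: a short proof]
{A short construction of the wavefronts of a nonlocal bistable reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Li, Latos and Chen on wavefronts and semi-wavefronts of
\[
u_t=u_{xx}+u^2(1-J_\sigma*u)-du .
\]
One iteration, which needs no sub-solution, produces both the monotone wavefronts between the positive equilibria and the semi-wavefronts. For small $\sigma$, the wavefront from $0$ to the largest equilibrium comes from a factorization of the local equation and the contraction principle, for every integrable kernel. One point of the original statement needs correction: this wavefront stays below the largest equilibrium if and only if the kernel has a one-sided exponential moment.
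\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+u^2(1-J_\sigma*u)-du\quad\text{in }(0,\infty)\times\R .
\end{equation}
Here $0\le d<\frac29$, $\sigma>0$ and $J_\sigma(x)=\frac1\sigma J(\frac x\sigma)$, with $J\ge0$ and $\int_\R J=1$. The equilibria are $0$ and
\[
a=\tfrac12\big(1-\sqrt{1-4d}\big),\qquad A=\tfrac12\big(1+\sqrt{1-4d}\big).
\]
Thus $a+A=1$, $aA=d$, and the local reaction term is
\[
f(u)=u^2(1-u)-du=u(u-a)(A-u).
\]
In population dynamics, \eqref{pde} models a sexually reproducing species with death rate $d$ which competes for resources over distances of order $\sigma$. A travelling wave $u=\omega(x+ct)$ is a $C^2$ solution of
\begin{equation}\label{tw}
\omega''-c\omega'+\omega^2(1-J_\sigma*\omega)-d\omega=0\quad\text{in }\R .
\end{equation}

Nonlocal competition destroys the comparison principle. For the nonlocal Fisher-KPP equation, Berestycki \emph{et al.} \cite{BNPR} obtained semi-wavefronts by degree theory on bounded intervals. Fang and Zhao \cite{FZ} obtained monotone wavefronts from sub- and super-solutions of an integral operator, as Gomez and Trofimchuk \cite{GT} had done for a delay equation. Alfaro \emph{et al.} \cite{ACR} extended the degree method to the bistable reaction $u(u-\theta)(1-J_\sigma*u)$.

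For \eqref{pde} itself, Apreutesei \emph{et al.} \cite{ADV} used the implicit function theorem to connect $0$ to $A$ when $\sigma$ is small and $J$ has finite first and second moments. Li, Latos and Chen \cite{LLC} proved two theorems covering all $\sigma>0$, the first by the method of \cite{FZ,GT} and the second by degree theory. We give simpler proofs of both.

To state them, put $I(\lambda)=\int_\R J(y)e^{\lambda y}\,dy\in(0,+\infty]$ and
\[
\Psi_\sigma(\lambda)=\frac{A^2I(\sigma\lambda)-d}{\lambda}-\lambda,\qquad
c_*=2\sqrt{2A^2-d},\qquad
c_*(\sigma)=\max\Big\{c_*,\ \inf_{\lambda>0}\Psi_\sigma(\lambda)\Big\}.
\]
Like the threshold of \cite[Proposition 2.1]{LLC}, $c_*(\sigma)$ may be $+\infty$. It is finite exactly when
\begin{equation}\tag{E}\label{E}
I(\lambda)<\infty\quad\text{for some }\lambda>0 .
\end{equation}
The first theorem is about wavefronts from $a$ to $A$.

\begin{theorem}\label{T1}
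Let $0\le d<\frac29$.
\begin{enumerate}
\item[(i)] For every $\sigma>0$ and every real $c\ge c_*(\sigma)$, equation \eqref{tw} has a nondecreasing solution $\omega_\sigma$ with
\begin{equation}\label{bc1}
\omega(-\infty)=a,\qquad\omega(0)=\tfrac12,\qquad\omega(+\infty)=A .
\end{equation}
\item[(ii)] If \eqref{E} holds, then $c_*(\sigma)=c_*$ for all small $\sigma$. For $c\ge c_*$, every sequence $\sigma\to0$ has a subsequence along which $\omega_\sigma$ converges in $C^{1,\alpha}_{loc}(\R)$, $0<\alpha<1$, to a solution of $\omega_0''-c\omega_0'+f(\omega_0)=0$ satisfying \eqref{bc1}.
\end{enumerate}
\end{theorem}

This covers all the speeds of \cite[Theorem 1.1]{LLC}, since those satisfy $c\ge2\sqrt{2A-d}\ge c_*$ and $c=\Psi_\sigma(\lambda)$ for some $\lambda>0$. The second theorem is about waves issuing from $0$.

\begin{theorem}\label{T2}
Let $0<d<\frac29$. There are $M,\sigma^*>0$ such that the following holds for each $d_0\in(0,d)$.
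\begin{enumerate}
\item[(i)] For every $\sigma>0$, equation \eqref{tw} has a solution $(c,\omega)$ with $0\le\omega\le A$ and
\begin{equation}\label{bc2}
\begin{gathered}
\omega(-\infty)=0,\qquad\omega(0)=d_0,\qquad\omega'\ge0\text{ in }(-\infty,0],\\
\max\{|c|,\|\omega\|_{C^2(\R)}\}\le M .
\end{gathered}
\end{equation}
\item[(ii)] For $\sigma<\sigma^*$, problem \eqref{tw}, \eqref{bc2} has a solution $(c^*(\sigma),\omega_\sigma)$ with $c^*(\sigma)>0$, $\omega_\sigma\ge0$ and $\omega_\sigma(+\infty)=A$. If \eqref{E} holds, then $\omega_\sigma$ is nondecreasing in $\R$, so it can be taken as the solution in {\rm(i)}.
\item[(iii)] As $\sigma\to0$, we have $c^*(\sigma)\to c^*=(A-2a)/\sqrt2$ and $\|\omega_\sigma-\omega_0\|_{C^2(\R)}\to0$, where
\[
\omega_0''-c^*\omega_0'+f(\omega_0)=0,\quad\omega_0(-\infty)=0,\quad\omega_0(0)=d_0,\quad\omega_0(+\infty)=A .
\]
\end{enumerate}
\end{theorem}

These are the three assertions of \cite[Theorem 1.2]{LLC}, with no moment hypothesis for existence in (ii) and with stronger convergence in (iii). There is one difference. In \cite{LLC}, (i) and (ii) are claimed for the \emph{same} profile whenever $J$ has two finite moments. We prove this under \eqref{E}. For every other kernel it is false, by the next result.

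\begin{proposition}\label{P}
Suppose that, for some $\sigma>0$ and $c\in\R$, equation \eqref{tw} has a solution with $0\le\omega\le A$, $\omega\not\equiv A$ and $\liminf_{x\to+\infty}\omega(x)>a$. Then \eqref{E} holds.
\end{proposition}

For instance, $J(y)=\frac2\pi(1+y^2)^{-2}$ has two finite moments, yet every nonnegative wavefront from $0$ to $A$ exceeds $A$ somewhere. (In \cite{LLC} the bound $\omega\le A$ comes from a cut-off vanishing at $A$, whose effect can survive in the limit on the set $\{\omega=A\}$.) The proposition also shows that the wavefronts of Theorem \ref{T1} exist for no speed when \eqref{E} fails.

The proofs rest on two observations. First, each of the substitutions $v=A-\omega$ and $v(x)=\omega(-x)$ turns \eqref{tw}, for suitable $c$, into an order-preserving monostable problem with a truncated exponential as super-solution. So one lemma gives both Theorem \ref{T1}(i) and Theorem \ref{T2}(i). This lemma applies the recursive method of Weinberger \cite{W} and Li, Weinberger and Lewis \cite{LWL} to an integral operator of the kind used in \cite{GT,FZ,LLC}. The principle that a super-solution suffices is in Yagisita \cite{Y}, as is an analogue of Proposition \ref{P} for nonlocal dispersal. The semi-wavefront obtained in this way has speed $-2$ and tends to $a$ at $+\infty$. Part (i) of \cite[Theorem 1.2]{LLC} prescribes neither the sign of the speed nor the behavior at $+\infty$, and by Proposition \ref{P} one cannot require $\liminf_{x\to+\infty}\omega>a$ there for general $J$.

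Second, the local equation at speed $c^*$ splits into two first order factors. This identity is known as a source of explicit solutions; see Rosu and Cornejo-P\'erez \cite{RC}. We perturb the local wavefront, as in \cite{ADV}, and use the factors both to invert the linearization by two integrations and to prove monotonicity. No sub-solution, cut-off problem, a priori bound on the speed, topological degree, energy estimate or Fredholm theory is needed, and no result of the papers cited above is used.

Section 2 contains the iteration lemma and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 3. Proposition \ref{P}, on which neither theorem depends, is proved in Section 4.

\section{Monotone wavefronts from $a$ to $A$}

We begin with the lemma that serves both theorems.

\begin{lemma}\label{iter}
Let $K\ge0$ with $\int_\R K=1$, let $b,c,\lambda>0$, and put $\overline v(x)=b\min\{1,e^{-\lambda x}\}$. Suppose that $g\in C([0,b]^2)$ satisfies
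\begin{enumerate}
\item[(a)] $\frac{c^2}4r+g(r,s)$ is nondecreasing in $r$ and in $s$;
\item[(b)] $g(0,0)=g(b,b)=0$, and $g(r,r)>0$ for $0<r<b$;
\item[(c)] $g(\overline v,K*\overline v)\le(\lambda^2+c\lambda)\overline v$ in $[0,\infty)$.
\end{enumerate}
Then $v''-cv'=g(v,K*v)$ has a nonincreasing solution $v\in C^2(\R)$ with
\[
v(-\infty)=b,\qquad v(+\infty)=0,\qquad|v'|\le cb/2,\qquad|v''|\le c^2b .
\]
\end{lemma}

\begin{proof}
Put $\kappa=c/2$. For continuous $v:\R\to[0,b]$ define
\[
F[v]=\kappa^2v+g(v,K*v),\qquad T[v](x)=\int_0^\infty ye^{-\kappa y}F[v](x+y)\,dy .
\]
By (a) and (b), $0\le F[v]\le\kappa^2b$, so $0\le T[v]\le b$. The map $T$ preserves order and commutes with translations, so it sends nonincreasing functions to nonincreasing functions. It respects pointwise limits, by dominated convergence. Moreover,
\begin{equation}\label{der}
T[v]'=\kappa T[v]-\int_0^\infty e^{-\kappa y}F[v](\cdot+y)\,dy,\qquad
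\Big(\frac d{dx}-\kappa\Big)^2T[v]=F[v],
\end{equation}
and in particular $|T[v]'|\le\kappa b$. By (c), $F[\overline v](x)\le(\kappa+\lambda)^2be^{-\lambda x}$ for $x\ge0$. Hence $T[\overline v](x)\le be^{-\lambda x}$ for $x\ge0$, and so $T[\overline v]\le\overline v$ in $\R$.

For $0<\varepsilon<1$, iterate the map $v\mapsto\max\{T[v],\varepsilon\overline v\}$ starting from $\overline v$. The iterates form a decreasing sequence of nonincreasing functions with Lipschitz constant $b\max\{\kappa,\lambda\}$. Their limit satisfies
\[
v_\varepsilon=\max\{T[v_\varepsilon],\varepsilon\overline v\}\le\overline v .
\]
Thus $v_\varepsilon(+\infty)=0$ and $\ell:=v_\varepsilon(-\infty)>0$. Letting $x\to-\infty$ in $T[v_\varepsilon]\le v_\varepsilon$ gives $g(\ell,\ell)\le0$, so $\ell=b$.

Translate $v_\varepsilon$ so that $v_\varepsilon(0)=b/2$. The bound $|v_\varepsilon-T[v_\varepsilon]|\le\varepsilon b$ is unaffected. By the Arzel\`a-Ascoli theorem, along a sequence $\varepsilon\to0$ we get a nonincreasing limit $v=T[v]$ with $v(0)=b/2$. Letting $x\to\pm\infty$ in $v=T[v]$ shows that $v(\pm\infty)$ are zeros of $g(r,r)$. Therefore $v(-\infty)=b$ and $v(+\infty)=0$. The equation and the bounds follow from \eqref{der}.
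\end{proof}

In terms of $v=A-\omega$, equation \eqref{tw} reads
\begin{equation}\label{veq}
v''-cv'=\omega^2J_\sigma*v-a\omega v .
\end{equation}
We write $D_\sigma w=J_\sigma*w-w$. Since $|w(x-s)-w(x)|\le\min\{2,|s|\}\|w\|_{C^1}$, we have
\begin{equation}\label{eta}
\|D_\sigma w\|_\infty\le\eta(\sigma)\|w\|_{C^1},\qquad\eta(\sigma):=\int_\R J(y)\min\{2,\sigma|y|\}\,dy\to0\quad(\sigma\to0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By Fatou's lemma and $A^2>d$, the function $\Psi_\sigma$ is lower semicontinuous and tends to $+\infty$ as $\lambda\to0$. As $\lambda\to\infty$, it tends to $-\infty$ if $J=0$ a.e.\ in $(0,\infty)$, and to $+\infty$ otherwise. So its infimum is attained or equals $-\infty$, and we can fix $\lambda>0$ with $\Psi_\sigma(\lambda)\le c$, that is,
\[
A\big(AI(\sigma\lambda)-a\big)\le\lambda^2+c\lambda .
\]
We apply Lemma \ref{iter} to \eqref{veq}, with
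\[
K=J_\sigma,\qquad b=A-a,\qquad g(r,s)=(A-r)\big((A-r)s-ar\big).
\]
Condition (a) holds because $\partial_sg\ge0$ and $\partial_rg\ge-2Ab-d=-c_*^2/4$. Condition (b) holds because $g(r,r)=r(A-r)(b-r)$. In $[0,\infty)$ we have $J_\sigma*\overline v\le I(\sigma\lambda)\overline v$, and hence
\[
g(\overline v,J_\sigma*\overline v)\le(A-\overline v)\big(AI(\sigma\lambda)-a\big)\overline v\le\frac{A-\overline v}A(\lambda^2+c\lambda)\overline v,
\]
which gives (c). A translate of $A-v$ is the required $\omega_\sigma$.

(ii) Under \eqref{E}, $\Psi_\sigma(1)\to A^2-d-1\le0$ as $\sigma\to0$, so $c_*(\sigma)=c_*$ for small $\sigma$. For fixed $c\ge c_*$, Lemma \ref{iter} bounds $\omega_\sigma$ in $C^2(\R)$ independently of $\sigma$. A subsequence therefore converges in $C^{1,\alpha}_{loc}$ to a nondecreasing $\omega_0$ with $a\le\omega_0\le A$ and $\omega_0(0)=\frac12$. By \eqref{tw} and \eqref{eta}, $(\omega_0'-c\omega_0)'=-f(\omega_0)$. As $\omega_0'-c\omega_0$ is bounded, $f(\omega_0(\pm\infty))=0$. This forces \eqref{bc1}.
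\end{proof}

\section{Semi-wavefronts vanishing at $-\infty$ and wavefronts from $0$ to $A$}

Let $0<d<\frac29$ throughout this section. The semi-wavefronts come from a second use of Lemma \ref{iter}.

\begin{lemma}\label{semi}
For every $\sigma>0$, equation \eqref{tw} with $c=-2$ has a nondecreasing solution with $\omega(-\infty)=0$, $\omega(+\infty)=a$, $|\omega'|\le a$ and $|\omega''|\le4a$.
\end{lemma}

\begin{proof}
For $v(x)=\omega(-x)$ and $K(x)=J_\sigma(-x)$, the equation is
\[
v''-2v'=g(v,K*v),\qquad g(r,s)=dr-r^2(1-s).
\]
On $[0,a]^2$ we have $\partial_sg\ge0$, $\partial_rg\ge-2a>-1$, $g(r,r)=r(a-r)(A-r)$ and $g(r,s)\le dr\le3r$. So Lemma \ref{iter} applies with $(b,c,\lambda)=(a,2,1)$.
\end{proof}

We turn to small $\sigma$. Put $k=1/\sqrt2$. Then $c^*=k(A-2a)$, which is positive because $d<\frac29$. For every $w\in C^2$, expanding the right-hand side gives
\begin{equation}\label{fac}
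w''-c^*w'+f(w)=\Big(\frac d{dx}-2k(w-a)\Big)\big(w'-kw(A-w)\big).
\end{equation}
Hence the logistic function $U$ defined by
\[
U'=kU(A-U),\qquad U(0)=d,
\]
is an increasing wavefront of the local equation from $0$ to $A$, with speed $c^*$. If $c=c^*+\gamma$, equation \eqref{tw} becomes
\begin{equation}\label{pert}
\omega''-c^*\omega'+f(\omega)=\gamma\omega'+\omega^2D_\sigma\omega .
\end{equation}
Let $C_0$ be the space of continuous functions vanishing at $\pm\infty$, with the supremum norm. Let $X=\{\phi\in C^2(\R):\phi,\phi',\phi''\in C_0,\ \phi(0)=0\}$, with the $C^2$ norm.

\begin{lemma}\label{inv}
The map $L(\phi,\gamma)=\phi''-c^*\phi'+f'(U)\phi-\gamma U'$ is an isomorphism from $X\times\R$ onto $C_0$.
\end{lemma}

\begin{proof}
Let $G(x)=\exp\big(-2k\int_0^x(U-a)\big)$. It decays exponentially at both ends, since $0<a<A$. Linearizing \eqref{fac} at $U$ and using $U''/U'=k(A-2U)$, we see that $L(\phi,\gamma)=h$ is equivalent to
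\begin{equation}\label{sys}
(\phi/U')'=\psi/U',\qquad(G\psi)'=G(h+\gamma U').
\end{equation}
If $\phi\in X$, then $\psi=\phi'-k(A-2U)\phi$ is bounded, and so necessarily
\[
\gamma=-\frac{\int_\R Gh}{\int_\R GU'},\qquad
\psi(x)=\frac1{G(x)}\int_{-\infty}^xG(h+\gamma U'),\qquad
\phi(x)=U'(x)\int_0^x\frac\psi{U'} .
\]
Conversely, for $h\in C_0$ these formulas solve \eqref{sys}. Both $G'/G$ and $U''/U'$ have nonzero limits at $\pm\infty$. So l'H\^opital's rule gives, at either end,
\[
\lim\psi=\lim\frac{h+\gamma U'}{G'/G}=0,\qquad\lim\phi=-\lim\frac\psi{U''/U'}=0 .
\]
Then $\phi',\phi''\in C_0$ by \eqref{sys}. Thus $L$ is a bounded bijection of Banach spaces, and its inverse is bounded.
\end{proof}

\begin{proposition}\label{front}
For small $\sigma$, equation \eqref{tw} has a solution $(c,\omega)$ with
\[
\omega(-\infty)=0,\quad\omega(0)=d,\quad\omega(+\infty)=A,\quad\|\omega-U\|_{C^2(\R)}+|c-c^*|=O(\eta(\sigma)).
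\]
It is nondecreasing in $(-\infty,0]$ and satisfies $d/2\le\omega\le1$ in $[0,\infty)$.
\end{proposition}

\begin{proof}
With $\omega=U+\phi$, equation \eqref{pert} is $L(\phi,\gamma)=N(\phi,\gamma)$, where
\[
N(\phi,\gamma)=\gamma\phi'+(3U-1)\phi^2+\phi^3+(U+\phi)^2D_\sigma(U+\phi).
\]
The map $N$ sends $X\times\R$ to $C_0$, because $U+\phi$ has limits at $\pm\infty$. By \eqref{eta} and Lemma \ref{inv}, there is $C$, depending only on $d$, such that $\|L^{-1}N(0,0)\|\le C\eta(\sigma)$ and $L^{-1}N$ has Lipschitz constant at most $C(r+\eta(\sigma))$ on the closed ball of radius $r\le1$ about $0$. For $r=2C\eta(\sigma)$ and small $\sigma$, it is a contraction of this ball into itself. Its fixed point gives $(c,\omega)$. The bounds in $[0,\infty)$ hold because $d\le U<A<1$ there.

Next, $\omega''-c\omega'=q\omega$ with $q=d-\omega(1-J_\sigma*\omega)$. As $\sigma\to0$, $q$ converges uniformly to $d-U(1-U)$, which is at least $d^2$ in $(-\infty,0]$. So for small $\sigma$, the function $\omega$ has neither a negative local minimum nor a positive local maximum in $(-\infty,0)$. Since $\omega(-\infty)=0<\omega(0)$, it is nonnegative and nondecreasing there.
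\end{proof}

The same factorization gives monotonicity on the other half-line.

\begin{lemma}\label{mono}
If \eqref{E} holds and $\sigma$ is small, the profile in Proposition \ref{front} is nondecreasing in $\R$.
\end{lemma}

\begin{proof}
Put $v=A-\omega$ and $z=v'+k\omega v$. By \eqref{fac} and \eqref{pert},
\begin{equation}\label{zeq}
z'-2k(\omega-a)z=h,\qquad h:=\gamma v'+\omega^2D_\sigma v .
\end{equation}
For $t\ge0$ let $p_t(x)=\min\{1,e^{x-t}\}$ and $\|w\|_t=\sup_\R p_t|w|$. Below, $o(1)$ refers to $\sigma\to0$ and is uniform in $t$. We first show that $\|z\|_t\le o(1)\|v\|_t$.

Since $p_t(x)\le\max\{1,e^s\}\,p_t(y)$ for all $y$ between $x-s$ and $x$,
\[
\|D_\sigma v\|_t\le\big(\|v\|_t+\|v'\|_t\big)\int_\R J(y)\max\{1,e^{\sigma y}\}\min\{2,\sigma|y|\}\,dy .
\]
The integral is $o(1)$, by \eqref{E} and dominated convergence. Also $\gamma=o(1)$ and $|v'|\le|v|+|z|$. Hence $\|h\|_t\le o(1)(\|v\|_t+\|z\|_t)$.

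Fix $R$ with $U(R)>\frac12$. For small $\sigma$ we have $2k(\omega-a)\ge\beta:=k(1-2a)>0$ in $[R,\infty)$. As $z$ is bounded and $p_t$ is nondecreasing, integrating \eqref{zeq} from $+\infty$ gives
\[
p_t(x)|z(x)|\le\int_x^\infty e^{-\beta(y-x)}p_t(y)|h(y)|\,dy\le\|h\|_t/\beta\qquad(x\ge R).
\]
In $(-\infty,R]$ we have $|z|\le o(1)v$, because $z\to0$ and $v\to A-U\ge A-U(R)$ uniformly. Altogether $\|z\|_t\le o(1)(\|v\|_t+\|z\|_t)$. So for small $\sigma$,
\begin{equation}\label{small}
\|z\|_t<\tfrac12kd\,\|v\|_t\quad\text{for all }t\ge0 .
\end{equation}

The function $p_t|v|\in C_0$ attains a positive maximum at some point $x$. There \eqref{small} gives $|v'/v+k\omega|<\frac12kd$. If $x>t$, then $v'/v=0$ at $x$, which contradicts $\omega(x)\ge d/2$. If $x<t$, then $v'/v=-1$ at $x$, which contradicts $1-k\omega\ge1-k>\frac12kd$. Hence $x=t$, that is,
\[
p_t(y)|v(y)|\le|v(t)|\quad\text{for all }y\in\R,\ t\ge0 .
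\]
Taking $y=0$ shows that $v$ has no zero in $[0,\infty)$, so it is positive there. Taking $y\ge t$ then shows that it is nonincreasing there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Since $d_0<d<a$, a translate of the profile in Lemma \ref{semi} has all the required properties, for any $M\ge3$.

(ii) Choose $\sigma^*$ so that, for $\sigma<\sigma^*$, Proposition \ref{front} applies with $\|\omega-U\|_{C^2}+|c-c^*|<c^*$, and Lemma \ref{mono} applies if \eqref{E} holds. Then $c^*(\sigma):=c$ lies in $(0,2c^*)$. Take $x_\sigma<0$ with $\omega(x_\sigma)=d_0$. The profile $\omega_\sigma=\omega(\cdot+x_\sigma)$ has the stated properties, with $M=3+\|U\|_{C^2}$.

(iii) By Proposition \ref{front}, $c^*(\sigma)\to c^*$ and $U(x_\sigma)\to d_0$, so $x_\sigma\to x_0:=U^{-1}(d_0)$. Since $U$, $U'$ and $U''$ are uniformly continuous, $\omega_\sigma\to\omega_0:=U(\cdot+x_0)$ in $C^2(\R)$.
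\end{proof}

\section{Waves below $A$ and the exponential moment}

It remains to show that \eqref{E} cannot be omitted.

\begin{proof}[Proof of Proposition \ref{P}]
Every unit interval contains a point where $|\omega'|\le A$, and $(\omega'-c\omega)'$ is bounded. Hence $\omega'$ and $\omega''$ are bounded. After a translation, $\omega\ge\ell>a$ in $[0,\infty)$ for some constant $\ell$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ in $(-\infty,0]$ and to $1$ in $[1,\infty)$, and put
\[
v=A-\omega,\qquad w=\chi\Big(\frac1\omega-\frac1A\Big),\qquad\text{so that }0\le w\le\frac v{A\ell}.
\]
In $[1,\infty)$, equation \eqref{veq} gives $w''-cw'=2(\omega')^2/\omega^3+J_\sigma*v-av/\omega$. Thus, for some constant $C$,
\begin{equation}\label{ineq}
J_\sigma*v\le\frac a\ell v+w''-cw'+C\,\mathbf 1_{(-\infty,1]}\quad\text{in }\R .
\end{equation}
For $\lambda>0$, the integrable functions $\varphi_n(x)=(e^{-\lambda x}+e^{\lambda x}/n)^{-1}$ increase to $e^{\lambda x}$. They satisfy $|\varphi_n'|\le\lambda\varphi_n$ and $|\varphi_n''|\le\lambda^2\varphi_n$, and so $\varphi_n(x+y)\ge e^{-\lambda|y|}\varphi_n(x)$. Multiplying \eqref{ineq} by $\varphi_n$ and integrating by parts, we get
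\[
\Big(\int_\R J_\sigma(y)e^{-\lambda|y|}dy\Big)\int_\R\varphi_nv
\le\int_\R\varphi_n\,J_\sigma*v
\le\Big(\frac a\ell+\frac{\lambda^2+|c|\lambda}{A\ell}\Big)\int_\R\varphi_nv+\frac{Ce^\lambda}\lambda .
\]
As $\lambda\to0$, the first bracket tends to $1$ and the second to $a/\ell<1$. Fix $\lambda$ for which the first exceeds the second. Then $\int\varphi_nv$ is bounded in $n$, and so is the middle term. By monotone convergence,
\[
I(\sigma\lambda)\int_\R e^{\lambda x}v\,dx=\int_\R e^{\lambda x}J_\sigma*v\,dx<\infty .
\]
Since $v\ge0$ and $v\not\equiv0$, we conclude that $I(\sigma\lambda)<\infty$.
\end{proof}

\end{document}
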